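\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Eh}{\widehat E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the invariance principle on trees]
{A short proof of the invariance principle for variable speed motions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
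Athreya, L\"ohr and Winter proved that the speed-$\nu$ motion on a locally
compact metric tree $(T,r)$ depends continuously on $(T,r,\nu)$. We give a
short proof of their theorem, including the case of an explosive limit and the
convergence of finite dimensional distributions without a lower mass bound.
On a compact tree the generator $A$ is inverted by the metric:
\[
  A\int_T r(\cdot,y)f(y)\,\nu(\dd y)=f
  \qquad\text{whenever}\qquad \int_T f\,\dd\nu=0 .
\]
This formula turns each eigenfunction on the limit tree into an approximate
eigenfunction on the approximating trees, with a uniformly small error. Both
the convergence of the marginals and tightness follow. Locally compact trees
are reduced to compact ones by one computation with killed resolvents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result (Theorem~\ref{T:main})}

In 1963 Stone \cite{Sto63} showed that a Markov process on a closed subset of
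the line, which is on natural scale and skips no points, varies continuously
with its speed measure. Simple random walk is the basic instance: rescaled
counting measures on finer and finer lattices tend to Lebesgue measure, and so
the walks tend to Brownian motion. Athreya, L\"ohr and Winter \cite{ALW17}
carried this principle over from the line to trees. The aim of this note is a
short proof of their theorem. We begin with the objects it concerns.

\begin{definition}[Rooted measure trees]\label{D:tree}
In a metric space $(T,r)$ put $[x,y]:=\{z:\,r(x,z)+r(z,y)=r(x,y)\}$. A round
bracket indicates that the end point is removed.
\begin{itemize}
\item[(i)] A \emph{rooted metric tree} $(T,r,\rho)$ is a Heine--Borel space
(closed bounded sets are compact) with a distinguished point $\rho$, such that
for all $w,x,y,z\in T$,
\[
  r(w,x)+r(y,z)\le\max\{r(w,y)+r(x,z),\,r(w,z)+r(x,y)\},
\]
and $[x,y]$, $[y,z]$, $[x,z]$ have a common point $c(x,y,z)$.
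\item[(ii)] Distinct points $x,y$ form an \emph{edge}, written $x\sim y$, if
$[x,y]=\{x,y\}$.
\item[(iii)] A \emph{rooted measure tree} $(T,r,\rho,\nu)$ carries in addition
a Borel measure $\nu$ of full support which is finite on bounded sets.
\end{itemize}
\end{definition}

\begin{definition}[Gromov-vague convergence]\label{D:vague}
Rooted measure trees $(T_n,r_n,\rho_n,\nu_n)$ converge \emph{pointed
Gromov-vaguely} to $(T,r,\rho,\nu)$ if all of them can be embedded
isometrically in one metric space $(E,d)$, with all roots sent to one point
$\rho$, so that $\nu_n|_{B(\rho,R)}$ converges weakly to $\nu|_{B(\rho,R)}$ for
all but countably many $R>0$.
\end{definition}

Here $B(x,R)$ is an open ball, and $B_n(x,R)$ will denote an open ball of $T_n$.

The \emph{speed-$\nu$ motion} on $(T,r)$ is the Hunt process of the Dirichlet
form recalled in Section~\ref{S:motion}. On a discrete tree it jumps from $x$
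to $y\sim x$ at rate $(2\nu(\{x\})r(x,y))^{-1}$. On a connected tree it is the
Brownian motion of \cite{AEW13}. Since it may explode, we work in the Skorohod
space $D(\Eh)$ over the one-point compactification $\Eh=E\cup\{\infty\}$ of a
locally compact space $E$. (If $E$ is compact, $\infty$ is isolated.) The
\emph{life time} of a path $w$ is $\zeta(w):=\inf\{t\ge0:\,w(t)=\infty\}$, and
a process is \emph{conservative} if its life time is almost surely infinite.

\begin{theorem}[Invariance principle, {\cite[Theorem~1]{ALW17}}]\label{T:main}
Let $(T,r,\rho,\nu)$ and $(T_n,r_n,\rho_n,\nu_n)$, $n\in\N$, be rooted measure
trees, and let $X$ and $X^n$ be their motions, started at the roots. Consider
the following conditions.
\begin{itemize}
\item[(A0)] For all $R>0$,
\[
  \limsup_{n\to\infty}\,
  \sup\{r_n(x,z):\,x\in B_n(\rho_n,R),\ z\in T_n,\ x\sim z\}<\infty .
\]
\item[(A1)] $(T_n,r_n,\rho_n,\nu_n)\to(T,r,\rho,\nu)$ pointed Gromov-vaguely.
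\item[(A2)] For all $\delta,R>0$,
\[
  \liminf_{n\to\infty}\,\inf_{x\in B_n(\rho_n,R)}\nu_n(B_n(x,\delta))>0 .
\]
\end{itemize}
Then:
\begin{itemize}
\item[(i)] Under (A0), (A1) and (A2), the trees embed isometrically in a
Heine--Borel space $E$ such that $(X^n)_{n\in\N}$ is tight in $D(\Eh)$, and
every weak limit point $Y$, stopped at $\zeta(Y)$, has the law of $X$. In
particular, if $X$ is conservative, then $X^n$ converges to $X$ weakly in path
space.
\item[(ii)] Under (A1) and $\sup_n\diam(T_n)<\infty$, the trees embed
isometrically in a metric space in which the finite dimensional distributions
of $X^n$ converge to those of $X$.
\end{itemize}
\end{theorem}

\begin{remark}[Limit points]
In \cite{ALW17} the first assertion of (i) is worded as convergence of $X^n$ to
a process $Y$. The proof given there concerns tightness and limit points, as
above, and the assertion has to be read in this way. If $X$ explodes, the
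hypotheses do not determine what happens after the life time, and the whole
sequence need not converge. See Example~\ref{Ex:sub}.
\end{remark}

Our approach is as follows. On a compact tree an eigenfunction
$A\phi=-\theta\phi$ of the generator satisfies
\[
  \phi=\mathrm{const}-\theta\int r(\cdot,y)\phi(y)\,\nu(\dd y).
\]
The right-hand side makes sense on the whole ambient space $E$. If we replace
$\nu$ by $\nu_n$ and recentre $\theta\phi$, we get a function which is uniformly
close to $\phi$ and on which the generator of $X^n$ is known exactly. Hence the
semigroup of $X^n$ multiplies $\phi$ by $e^{-\theta t}$, up to a uniformly
small error. For fixed $t$ this gives the convergence of the marginals, and for
$t\to0$ it gives tightness. No estimate of hitting times is needed. Besides the
definition of the motions, we use only textbook facts on Dirichlet forms and
weak convergence.

Section~\ref{S:motion} proves two lemmas about the motion on a single tree, and
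Section~\ref{S:top} draws the geometric consequences of (A0)--(A2). Compact
trees are treated in Section~\ref{S:compact}, and the proof of
Theorem~\ref{T:main} is completed in Section~\ref{S:proof}.
Section~\ref{S:related} contains the example, a comparison with earlier proofs,
and the sources of the ideas we use.

\section{The speed-$\nu$ motion and its generator}\label{S:motion}

In this section we fix a rooted measure tree $(T,r,\rho,\nu)$. We recall the
definition of its motion from \cite{AEW13,ALW17}, invert the generator when $T$
is compact, and compare the motion on $T$ with the motion on a ball.

\subsection{The set-up}
Write $|x|:=r(\rho,x)$ for the height of $x$, and $|\infty|:=\infty$. The
height maps each $[\rho,x]$ isometrically onto a compact subset of $\R$, and
$[\rho,x]\cap[\rho,y]=[\rho,c(\rho,x,y)]$. The \emph{length measure} $\lambda$
is the unique measure on $T$ which satisfies $\lambda((\rho,x])=|x|$ for all
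$x$ and is carried by countably many such intervals. With
$I_x:=\mathbf 1_{(\rho,x]}$ we therefore have
\begin{equation}\label{e:r}
  r(x,y)=|x|+|y|-2\int I_xI_y\,\dd\lambda=\int(I_x-I_y)^2\,\dd\lambda .
\end{equation}
Let $\cH(T)$ be the space of functions $u\colon T\to\R$ which have a
(necessarily unique) \emph{gradient} $\nabla u\in L^2(\lambda)$, meaning that
\[
  u(x)=u(\rho)+\int I_x\nabla u\,\dd\lambda,\qquad x\in T .
\]
Put
\[
  \cE(u,v):=\tfrac12\int\nabla u\,\nabla v\,\dd\lambda,\qquad
  \cE_\alpha(u,v):=\cE(u,v)+\alpha\int uv\,\dd\nu .
\]
By \eqref{e:r} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:holder}
  |u(x)-u(y)|^2\le2\,r(x,y)\,\cE(u,u).
\end{equation}
Averaging over $y$ in a ball $B$ gives
\begin{equation}\label{e:sup}
  \sup_B|u|\le\nu(B)^{-1/2}\|u\|_{L^2(\nu)}
  +\bigl(2\diam(B)\,\cE(u,u)\bigr)^{1/2}.
\end{equation}
In particular, $\cH(T)\cap L^2(\nu)$ is a Hilbert space under $\cE_1$. Let
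$\cF$ be the closure in this space of its elements that vanish at infinity.

\subsection{The Dirichlet form}
If $\psi\colon\R\to\R$ is $1$-Lipschitz and $u\in\cH(T)$, the increments of
$\psi\circ u$ along each $[\rho,x]$ are dominated by the measure
$|\nabla u|\,\lambda$. Hence $\psi\circ u\in\cH(T)$ and
$|\nabla(\psi\circ u)|\le|\nabla u|$. So $(\cE,\cF)$ is closed and Markovian.

The speed-$\nu$ motion $(X,(\PP^x)_{x\in T})$ is by definition the Hunt process
of the regular Dirichlet form $(\cE,\cF)$ on $L^2(\nu)$. It is a strong Markov
process with c\`adl\`ag paths in $T\cup\{\infty\}$, absorbed at $\infty$. For
the trees in Theorem~\ref{T:main}, regularity is presupposed by the statement.
The only other trees we use are compact, and for these it is immediate. Indeed,
$\cF=\cH(T)$ is then a vector lattice of continuous functions which contains
the constants and separates points (take $\nabla u=I_x-I_y$). By the
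Stone--Weierstrass theorem it is dense in $C(T)$.

Let $A$ be the self-adjoint generator of the form. Thus $Au=f$ means that
$u\in\cF$ and $\cE(u,v)=-\int fv\,\dd\nu$ for all $v\in\cF$. We use two
properties of general regular Dirichlet forms
\cite[Theorems~4.2.3 and~4.4.1]{FOT94}. Let $f\in L^2(\nu)$ be bounded and
Borel, with $f(\infty):=0$.
\begin{itemize}
\item[(D1)] For $t>0$, the function $P_tf(x):=\EE^x[f(X_t)]$ is the element
$e^{tA}f$ of $\cF$.
\item[(D2)] Let $\alpha>0$, let $O\subseteq T$ be open, let $\tau_O$ be the
exit time from $O$, and put $\cF_O:=\{v\in\cF:\,v=0\text{ off }O\}$. Then
\[
  G^O_\alpha f(x):=\EE^x\Bigl[\int_0^{\tau_O}e^{-\alpha t}f(X_t)\,\dd t\Bigr]
\]
is the unique $u\in\cF_O$ with $\cE_\alpha(u,v)=\int fv\,\dd\nu$ for all
$v\in\cF_O$.
\end{itemize}
In the general theory these are statements about quasi-continuous versions.
Here \eqref{e:sup} bounds the capacities of all open sets that meet a given
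ball away from zero. Hence only the empty set has capacity zero, and
quasi-continuous functions are continuous. So $\PP^x$ is determined, and (D1)
and (D2) hold, at every point $x$. If $T$ is compact, then $A\mathbf 1=0$, and
$X$ is conservative by (D1).

\subsection{The distance formula}

\begin{lemma}[The metric inverts the generator]\label{L:dist}
Let $T$ be compact, and let $f\in C(T)$ satisfy $\int f\,\dd\nu=0$. Then
$u:=\int r(\cdot,y)f(y)\,\nu(\dd y)$ satisfies $Au=f$.
\end{lemma}

\begin{proof}
Integrate the first identity in \eqref{e:r} against $f(y)\nu(\dd y)$. The term
$|x|$ drops out. Since $\|I_y\|^2_{L^2(\lambda)}=|y|$ is bounded, Fubini's
theorem shows that $u\in\cH(T)$, with $\nabla u=-2\int I_y\,f(y)\,\nu(\dd y)$.
Hence for $v\in\cF$,
\[
  \cE(u,v)=-\int\bigl(v(y)-v(\rho)\bigr)f(y)\,\nu(\dd y)=-\int fv\,\dd\nu .
  \qedhere
\]
\end{proof}

\subsection{Truncation}
For $R'>0$ let $\tilde T$ be the closure of $B(\rho,R')$ in $T$, and let
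$\tilde\nu:=\nu|_{B(\rho,R')}$. The set $\tilde T$ contains $[\rho,x]$ whenever
it contains $x$. So $(\tilde T,r,\rho,\tilde\nu)$ is a compact rooted measure
tree, with length measure $\lambda|_{\tilde T}$. We call it the
\emph{truncation at height $R'$}, and we mark its form, resolvents and motion
with a tilde.

\begin{lemma}[Truncation]\label{L:trunc}
Let $0<R<R'$, and assume that
\begin{equation}\label{e:gap}
  \text{for each $x\in T$ with $|x|\ge R$ there is $z\in[\rho,x]$ with
  $R\le|z|<R'$.}
\end{equation}
\begin{itemize}
\item[(i)] Started at the same point of $U:=B(\rho,R)$ and killed on leaving
$U$, the motions $X$ and $\tilde X$ have the same law.
\item[(ii)] For every starting point, there is almost surely no $t>0$ with
$|X_{t-}|>R'$ and $|X_t|<R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be bounded, Borel and zero off $U$, and put $u:=\tilde G^U_\alpha f$.
For $x\in T$ let $p(x)$ be the highest point of $[\rho,x]\cap\tilde T$. Since
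$(\rho,x]\cap\tilde T=(\rho,p(x)]$, the function $u\circ p$ lies in $\cH(T)$
and has gradient $\mathbf 1_{\tilde T}\nabla u$. By \eqref{e:gap}, $x\notin U$
implies $p(x)\notin U$. So $u\circ p$ is the extension of $u$ by zero, and it
belongs to $\cF_U$. If $v\in\cF$ vanishes on $\tilde T\setminus U$, then (D2)
on $\tilde T$ gives
\[
  \cE_\alpha(u\circ p,v)=\tilde\cE_\alpha(u,v|_{\tilde T})=\int fv\,\dd\nu .
\]
This applies to all $v\in\cF_O$, where $O:=U\cup(T\setminus\tilde T)$, and in
particular to all $v\in\cF_U$. By (D2) on $T$,
\begin{equation}\label{e:two}
  G^U_\alpha f=u\circ p=G^O_\alpha f .
\end{equation}

By the first equality, the two killed processes have the same resolvent. Both
are right-continuous Markov processes, so (i) follows.

The second equality, with $f=\mathbf 1_U$, shows that $X$ started in
$T\setminus\tilde T$ spends no time in $U$ before it leaves $O$. A path with a
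jump as in (ii) lies in $T\setminus\tilde T$ during $[q,t)$ for some rational
$q<t$, and then stays in $U$ for a positive time. By the Markov property at
rational times, such paths form a null set.
\end{proof}

\section{Preliminaries on Gromov-vague convergence}\label{S:top}

In this section we assume (A1) and fix an embedding as in
Definition~\ref{D:vague}. We may take $E=T\cup\bigcup_nT_n$, which is separable,
and we write $|x|:=d(\rho,x)$ on $E$. Then
\begin{equation}\label{e:vague}
  \int f\,\dd\nu_n\to\int f\,\dd\nu
  \qquad\text{for all $f\in C_b(E)$ with bounded support.}
\end{equation}
The first lemma is the part of the theory of \cite{ALW16} that we need.

\begin{lemma}[Convergence of points]\label{L:points}\leavevmode
\begin{itemize}
\item[(i)] Every $x\in T$ is the limit of a sequence $x_n\in T_n$.
\item[(ii)] Assume (A2). Then every bounded sequence $x_k\in T_{n_k}$ with
$n_k\to\infty$ has a subsequence converging to a point of $T$, and $E$ is a
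Heine--Borel space.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply \eqref{e:vague} to $(\delta-d(x,\cdot))^+$. As $\nu$ has full
support, $T_n$ meets $B(x,\delta)$ for all large $n$.

(ii) Let $|x_k|<R$ for all $k$, and put $f:=d(\cdot,T)\wedge(R+2-|\cdot|)^+$.
Then $\int f\,\dd\nu_n\to0$. If $\delta\le1$ and $d(x_k,T)\ge2\delta$, then
$\int f\,\dd\nu_{n_k}\ge\delta\,\nu_{n_k}(B(x_k,\delta))$. By (A2) this happens
for only finitely many $k$. So $d(x_k,T)\to0$, and the first claim follows
because $T$ is Heine--Borel. A bounded sequence in $E$ either has a subsequence
of this kind or has infinitely many terms in a single tree. This gives the
second claim.
\end{proof}

\begin{lemma}[Choice of the truncation height]\label{L:radii}
Assume (A0) and (A2). For every $R>0$ there is $R'>R$ such that \eqref{e:gap}
holds in $T$ and in $T_n$ for all large $n$, and such that the truncations at
height $R'$ satisfy
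\[
  \tilde\nu_n\to\tilde\nu\ \text{weakly},\qquad
  \sup_{x\in\tilde T_n}d(x,\tilde T)\to0 .
\]
\end{lemma}

\begin{proof}
Let $L>0$ exceed the limit superior in (A0). Given $x\in T_n$ with $|x|\ge R$,
let $z$ be the lowest point of $[\rho,x]$ with $|z|\ge R$. Either $|z|=R$, or
$z$ forms an edge with a point of height less than $R$. So $|z|\le R+L$ once $n$
is large, uniformly in $x$.

Given $x\in T$ with $|x|>R$, choose $x_n\in T_n$ with $x_n\to x$, and let
$z_n\in[\rho,x_n]$ be as above. By Lemma~\ref{L:points}, $(z_n)$ has a limit
point $z\in T$. It satisfies $|z|+d(z,x)=|x|$ and $R\le|z|\le R+L$. If $|x|=R$,
take $z=x$. Thus \eqref{e:gap} holds as claimed for every $R'>R+L$.

Since $\nu+\lambda$ is $\sigma$-finite, we can choose such an $R'$ with
$(\nu+\lambda)\{x\in T:\,|x|=R'\}=0$. Then $\tilde\nu_n\to\tilde\nu$ by
\eqref{e:vague}. A point $x\in T$ of height $R'$ is not an atom of $\lambda$,
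so it is a limit of points of $[\rho,x)$. Hence
$\tilde T=\{x\in T:\,|x|\le R'\}$, and the last claim follows from
Lemma~\ref{L:points}(ii).
\end{proof}

\section{Compact limit trees}\label{S:compact}

In this section $T$ and $T_n$, $n\in\N$, are compact measure trees inside a
bounded separable metric space $(E,d)$, and $\nu_n\to\nu$ weakly. We write
$\cE^n$, $A_n$ and $P^n_t$ for the form, generator and semigroup of $X^n$. Our
goal is the following result.

\begin{proposition}[Convergence on compact trees]\label{P:compact}
Start $X^n$ at $x_n\in T_n$ and $X$ at $x\in T$, where $x_n\to x$.
\begin{itemize}
\item[(i)] The finite dimensional distributions of $X^n$ converge to those of
$X$.
\item[(ii)] If $\sup_{y\in T_n}d(y,T)\to0$, then $X^n$ converges to $X$ weakly
in $D(E)$.
\end{itemize}
\end{proposition}

Both parts come from the next lemma.

\begin{lemma}[Approximate eigenfunctions]\label{L:eigen}
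There is a vector space $V\subseteq C_b(E)$, whose restrictions to $T$ are
dense in $C(T)$, such that
\begin{equation}\label{e:V}
  P^n_{t_n}h(x_n)\to P_th(x)
\end{equation}
whenever $h\in V$, $t_n\to t\in[0,\infty)$ and $T_n\ni x_n\to x\in T$.
\end{lemma}

\begin{proof}
By \eqref{e:holder}, \eqref{e:sup} and the Arzel\`a--Ascoli theorem,
$(\cF,\cE_1)$ embeds compactly in $C(T)$, and hence in $L^2(\nu)$. It therefore
has an orthogonal basis of eigenfunctions of $A$. Their span is dense in
$C(T)$, because $\cF$ is.

Let $\phi$ be one of them, with $A\phi=-\theta\phi$ and $\theta\ge0$. Then
$\int\theta\phi\,\dd\nu=\cE(\phi,\mathbf 1)=0$. By \eqref{e:holder} the kernel
of $A$ consists of the constants. So Lemma~\ref{L:dist} yields $b\in\R$ with
\[
  \phi=b-\int d(\cdot,y)\,\theta\phi(y)\,\nu(\dd y)
\]
on $T$. We use this formula to extend $\phi$ to a bounded Lipschitz function on
$E$, and we let $V$ be the span of these extensions.

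Put $a_n:=\nu_n(E)^{-1}\int\theta\phi\,\dd\nu_n$, so that $a_n\to0$, and define
\[
  \phi_n:=b-\int d(\cdot,y)\bigl(\theta\phi(y)-a_n\bigr)\,\nu_n(\dd y).
\]
The functions $d(z,\cdot)\phi$, $z\in E$, are uniformly bounded and uniformly
Lipschitz. Weak convergence is uniform over such a family
\cite[Theorem~11.3.3]{Dud02}, so $\eps_n:=\sup_E|\phi_n-\phi|\to0$.
Lemma~\ref{L:dist}, applied on $T_n$, gives $A_n\phi_n=-\theta\phi+a_n$. Hence
\[
  |(A_n+\theta)\phi_n|\le\theta\eps_n+|a_n| .
\]
In $L^2(\nu_n)$ we have
\[
  P^n_t\phi_n-e^{-\theta t}\phi_n
  =\int_0^te^{-\theta(t-s)}P^n_s(A_n+\theta)\phi_n\,\dd s .
\]
As $P^n_s$ contracts the supremum norm, it follows that
\[
  |P^n_t\phi-e^{-\theta t}\phi|\le2\eps_n+t\,(\theta\eps_n+|a_n|).
\]
This holds $\nu_n$-almost everywhere, and so everywhere on $T_n$ by continuity.
Since $P_t\phi=e^{-\theta t}\phi$ on $T$, we get \eqref{e:V} for $h=\phi$, and
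by linearity for all $h\in V$.
\end{proof}

We also need Aldous' tightness criterion
\cite[Theorems~16.10 and~16.11]{Kal02}. For strong Markov processes it takes
the following form. Let $Z^n$ be c\`adl\`ag strong Markov processes on closed
subsets $K_n$ of a compact metric space $(K,d_K)$. Suppose that
\begin{equation}\label{e:aldous}
  \sup_{y\in K_n}\PP^y\bigl\{d_K(y,Z^n_{t_n})>\eps\bigr\}\to0
  \qquad\text{for all $\eps>0$ and all $t_n\to0$.}
\end{equation}
Then $(Z^n)_{n\in\N}$ is tight in $D(K)$, for any choice of starting points.

\begin{proof}[Proof of Proposition~\ref{P:compact}]
(i) Let $t>0$ and $f\in C_b(E)$. By the spectral theorem,
$\cE^n(P^n_tf,P^n_tf)\le(2t)^{-1}\|f\|^2_{L^2(\nu_n)}$. So \eqref{e:sup} gives
\begin{equation}\label{e:ultra}
  \sup_{T_n}|P^n_tf|\le C_t\|f\|_{L^2(\nu_n)},\qquad
  C_t:=\sup_n\nu_n(E)^{-1/2}+\bigl(\diam(E)/t\bigr)^{1/2}.
\end{equation}
Given $g\in C_b(E)$ and $\eta>0$, choose $h\in V$ with $|g-h|<\eta$ on $T$. Then
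$\|g-h\|_{L^2(\nu_n)}\to\|g-h\|_{L^2(\nu)}\le\eta\,\nu(T)^{1/2}$. By
\eqref{e:V}, and \eqref{e:ultra} with $f=g-h$,
\[
  \limsup_{n\to\infty}|P^n_tg(x_n)-P_tg(x)|
  \le\eta\,\bigl(C_t\,\nu(T)^{1/2}+1\bigr).
\]
So the one-dimensional distributions converge, for every convergent sequence of
starting points.

We continue by induction on the number of times $0\le t_1<\dots<t_k$. For
$g\in C_b(E^k)$ and $y\in T_n$ put
\[
  g_n(y):=\EE^y\bigl[g(y,X^n_{t_2-t_1},\dots,X^n_{t_k-t_1})\bigr],
\]
and define $g_\infty$ on $T$ in the same way from $X$. By the induction
hypothesis, $g_n(y_n)\to g_\infty(y)$ whenever $T_n\ni y_n\to y\in T$. Realize
the convergence in law of $X^n_{t_1}$ to $X_{t_1}$ almost surely, by Skorohod's
representation theorem. Bounded convergence gives
$\EE^{x_n}[g_n(X^n_{t_1})]\to\EE^x[g_\infty(X_{t_1})]$. By the Markov property
this is the claim for $k$ times.

(ii) Now $T\cup\bigcup_nT_n$ is compact. By (i) it is enough to verify
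\eqref{e:aldous} for $X^n$. Suppose that it fails. After passing to a
subsequence, we find $t_n\to0$ and $T_n\ni y_n\to y\in T$ such that
$P^n_{t_n}g(y_n)$ stays bounded away from zero, where $g:=d(y,\cdot)$. Given
$\eta>0$, choose $h\in V$ with $|g-h|<\eta$ on $T$. The same inequality holds on
a neighbourhood of $T$, and so on $T_n$ for large $n$. By \eqref{e:V} with
$t=0$,
\[
  \limsup_{n\to\infty}P^n_{t_n}g(y_n)\le h(y)+\eta\le2\eta .
\]
As $\eta$ is arbitrary, this is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

In this section $E=T\cup\bigcup_nT_n$ is the space of Section~\ref{S:top}.

Under the assumptions of part (ii), $E$ is bounded by Lemma~\ref{L:points}(i).
So all the trees are compact and $\nu_n\to\nu$ weakly. Part (ii) is therefore
Proposition~\ref{P:compact}(i).

We turn to part (i) and assume (A0)--(A2). By Lemma~\ref{L:points}(ii), $E$ is
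Heine--Borel, so the height is a continuous map $\Eh\to[0,\infty]$. For each
$R>0$ we fix $R'$ as in Lemma~\ref{L:radii}, and we write $\tilde X^n$ and
$\tilde X$ for the motions on the truncations at height $R'$. Then
Lemma~\ref{L:trunc} applies to $X$ and to $X^n$ for large $n$. By
Proposition~\ref{P:compact}(ii),
\begin{equation}\label{e:truncconv}
  \tilde X^n\to\tilde X\ \text{weakly in path space, if the starting points
  converge.}
\end{equation}

\subsection{Tightness}
Let $t_n\to0$, and put $d(x,\infty):=\infty$. We first claim that for all
$H,\delta>0$,
\begin{equation}\label{e:q}
  q_n(H,\delta):=\sup_{x\in T_n,\,|x|\le H}
  \PP^x\Bigl\{\sup_{s\le t_n}d(x,X^n_s)\ge\delta\Bigr\}\to0 .
\end{equation}
By Lemma~\ref{L:points}(ii) it suffices to treat starting points which converge,
along a subsequence, to a point of $T$. By Lemma~\ref{L:trunc}(i) with
$R=H+\delta$, we may replace $X^n$ by $\tilde X^n$. The claim then follows from
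\eqref{e:truncconv}, because $\sup_{s\le t_n}d(w_n(0),w_n(s))\to0$ for every
convergent sequence $(w_n)$ in Skorohod space.

We now verify \eqref{e:aldous} for a metric $\hat d$ on $\Eh$. Given $\eps>0$,
choose $R>1$ so large that $\{x\in\Eh:\,|x|\ge R-1\}$ has $\hat d$-diameter at
most $\eps$, and put $H:=R'+1$. The inclusion of $E$ in $\Eh$ is uniformly
continuous, so there is $\delta\in(0,1]$ such that $d(x,y)<\delta$ implies
$\hat d(x,y)\le\eps$. We show that for large $n$ and all $x\in T_n$,
\begin{equation}\label{e:hat}
  \PP^x\bigl\{\hat d(x,X^n_{t_n})>\eps\bigr\}\le q_n(H,\delta).
\end{equation}
This is clear if $|x|\le H$. If $|x|>H$, the event forces $|X^n_{t_n}|<R-1$, so
$\sigma:=\inf\{s:\,|X^n_s|\le H\}$ lies in $(0,t_n]$. Since
$|X^n_{\sigma-}|\ge H>R'$, Lemma~\ref{L:trunc}(ii) gives
$R\le|X^n_\sigma|\le H$. Hence $d(X^n_\sigma,X^n_{t_n})\ge1\ge\delta$, and
\eqref{e:hat} follows from the strong Markov property at $\sigma$.

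By \eqref{e:q}, \eqref{e:hat} and Aldous' criterion, $(X^n)_{n\in\N}$ is tight
in $D(\Eh)$.

\subsection{Identifying the limit}
From now on all processes start at $\rho$. Let $X^n$ converge weakly to $Y$
along a subsequence, and put $M_t(w):=\sup_{s\le t}|w(s)|$.

The paths with a jump from $\{|\cdot|>R'\}$ to $\{|\cdot|<R\}$ form an open
subset of $D(\Eh)$. By Lemma~\ref{L:trunc}(ii) and the portmanteau theorem,
almost surely neither $X$ nor $Y$ has such a jump for any $R\in\N$. In
particular, neither jumps from $\infty$ into $E$. So for both processes, almost
surely,
\begin{equation}\label{e:life}
  M_t<\infty\quad\Longleftrightarrow\quad t<\zeta .
\end{equation}

Choose $t_1<\dots<t_k$ outside the countable set of times at which $Y$, or one
of the processes $\tilde X$ for $R\in\N$, jumps with positive probability. Let
$f_1,\dots,f_k\in C(\Eh)$ vanish at $\infty$, and for $R\in\N$ put
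\[
  F_R(w):=\bigl(1\wedge(R-M_{t_k}(w))^+\bigr)\prod_{i=1}^kf_i(w(t_i)).
\]
This bounded functional is continuous at every path that does not jump at
$t_1,\dots,t_k$. It depends only on the path killed on leaving $B(\rho,R)$. By
Lemma~\ref{L:trunc}(i) and \eqref{e:truncconv}, along our subsequence,
\[
  \EE[F_R(Y)]=\lim_n\EE[F_R(X^n)]=\lim_n\EE[F_R(\tilde X^n)]
  =\EE[F_R(\tilde X)]=\EE[F_R(X)] .
\]
Letting $R\to\infty$ and using \eqref{e:life}, we obtain
\[
  \EE\Bigl[\prod_{i=1}^kf_i(Y_{t_i\wedge\zeta(Y)})\Bigr]
  =\EE\Bigl[\prod_{i=1}^kf_i(X_{t_i})\Bigr].
\]
Every function in $C(\Eh)$ is a constant plus a function vanishing at $\infty$,
and $k$ is arbitrary. So $Y_{\cdot\wedge\zeta(Y)}$ and $X$ have the same finite
dimensional distributions on a dense set of times, and hence the same law.

If $X$ is conservative, it follows that $\zeta(Y)=\infty$ almost surely. Every
limit point then has the law of $X$, and the whole sequence converges to $X$ in
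$D(\Eh)$. When the $X^n$ are conservative too, this is convergence in $D(E)$,
which is a topological subspace of $D(\Eh)$. The proof of Theorem~\ref{T:main}
is complete. \qed

\section{An example and related work}\label{S:related}

We close by explaining why limit points appear in Theorem~\ref{T:main}(i), and
how the proof relates to the literature.

\subsection{Behaviour after the life time}
The following is a variant of the entrance law example in
\cite[Section~5.1]{ALW17}.

\begin{example}[Subsequences are needed]\label{Ex:sub}
Let $T$ be the rooted binary tree with unit edges, and let
$\nu(\{x\}):=4^{-|x|}$, so that $\nu(T)=2$. From height $k\ge1$ the motion steps
up at rate $4^k$ and down at rate $4^k/2$. The expected number of visits to a
level is bounded, so $\zeta(X)$ has finite mean.

Put $T_n:=T$ for odd $n$ and $T_n:=\{x\in T:\,|x|\le n\}$ for even $n$, with
$\nu_n:=\nu|_{T_n}$. Conditions (A0)--(A2) hold. For even $n$, the spectral
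theorem gives $\PP^\rho\{X^n_t=\rho\}\ge\nu(\{\rho\})/\nu(T_n)\ge\frac12$ for
all $t$.

Suppose that, for some embedding in a locally compact space $E$, the whole
sequence converged in $D(\Eh)$ to a process $Y$ starting in $E$. The embedded
roots would then converge to the starting point. Take $f\in C_c(E)$ with
$0\le f\le1$ and $f=1$ near that point. For all but countably many $t$, the even
indices give $\EE[f(Y_t)]\ge\frac12$, and the odd indices give
$\EE[f(Y_t)]\le\PP\{\zeta(X)>t\}$. For large $t$ this is impossible.
\end{example}

\subsection{The original proof}
The proof in \cite{ALW17} first reduces to discrete trees. It derives tightness
from hitting time estimates and a count of the directions in which a ball can
be left. Limit points are shown to be Feller by a coupling, and to satisfy an
occupation time formula by semi-continuity properties of hitting times. A
uniqueness theorem then identifies them. Part (ii) requires a further argument
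by time change. In the present proof, Lemma~\ref{L:dist} and
Section~\ref{S:compact} take the place of these steps.

Several ingredients are taken from \cite{ALW17}: the length measure and gradient
on trees with edges, the use of Aldous' criterion in the one-point
compactification, the reduction to balls, and the use of an $L^2$ bound like
\eqref{e:ultra} when (A2) is missing.

\subsection{Resistance forms}
Croydon \cite{Cro18} extended the invariance principle to resistance metric
spaces, following work under volume doubling in \cite{CHK17}; see \cite{Cro18b}
for an outline. His argument is the closest to ours. It starts from Kigami's
formula \cite[Theorem~4.3]{Kig12} for the Green kernel of the process killed at
a point, which in our normalization is $|x|+|y|-r(x,y)$ for killing at $\rho$.
It passes from killed resolvents to the resolvents of the full processes, and
from there to semigroups. Tightness comes from a separate exit time estimate,
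based on Green kernels for killing on closed sets, local times and covering
numbers. His theorem assumes Gromov--Hausdorff-vague convergence and a
non-explosion condition, so it contains neither part (ii) nor the explosive
case of part (i). Oishi \cite{Ois26} makes the resolvent argument quantitative,
using bounded Lipschitz distances between the measures. Cao \cite{Cao20} and
Cao and Qiu \cite{CQ24} approach compact resistance spaces through
$\Gamma$-convergence of the forms.

Lemma~\ref{L:dist} is the same Green kernel formula, applied to functions of
mean zero. On these functions the killing has no effect, so the formula
describes the generator of the full process directly. This is the source of our
simplification.

\subsection{Distance matrices and operator convergence}
For finite trees, the relation between the distance matrix and the Laplacian
expressed by Lemma~\ref{L:dist} goes back to Graham and Lov\'asz \cite{GL78}.
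Deducing convergence of semigroups from convergence of the graphs of their
generators is the method of Trotter, Kato and Kurtz \cite[Section~1.6]{EK86}.
Lemma~\ref{L:eigen} is an instance in which the eigenfunctions make the general
theorem unnecessary. For Krein--Feller operators on an interval, convergence of
resolvents and semigroups in the uniform norm was studied by Ehnes and Hambly
\cite{EH20}.

\end{document}
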